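\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\mnorm}[1]{\lVert#1\rVert_{\mathcal M}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\cstar}{$C^*$\nobreakdash-}
\newcommand{\cont}{\mathfrak c}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
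\newcommand{\Cc}{\mathcal C}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Rr}{\mathcal R}
\newcommand{\Uu}{\mathcal U}
\newcommand{\Zz}{\mathcal Z}

\begin{document}

\title[Naimark's problem for groups]{Tempered representations, maximal vectors,
and Naimark's problem for reduced group $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C^*_r(G)$ be the reduced \cstar algebra of a discrete group $G$ of
arbitrary cardinality. We show that $C^*_r(G)$ has at least two inequivalent
irreducible representations unless $G$ is trivial. Thus Naimark's problem,
now known to have a negative answer in general, has an affirmative answer for
reduced \cstar algebras of discrete groups. One representation comes from a
pure state which is pointwise maximal as a function on $G$. When $G$ has a
nontrivial subgroup with no proper subgroup of finite index, we construct a
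second by extending pure states along a maximal chain of subgroups. The
remaining case reduces to a counting argument. Both cases rest on a result
about countable groups, which shows for instance that every finitely generated
nonamenable group has continuum many irreducible tempered representations not
contained in any representation induced from a subgroup of infinite index.
\end{abstract}
\maketitle

\section*{Introduction.}

Let $G$ be a discrete group, not necessarily countable, and let $C^*_r(G)$ be
the \cstar algebra generated by its left regular representation. A unitary
representation of $G$ is {\em tempered\/} if it extends to $C^*_r(G)$. Our
purpose is to prove that only the trivial group has a unique irreducible
tempered representation up to equivalence.

Naimark \cite{nai} asked whether a \cstar algebra with a unique irreducible
representation must be the algebra of compact operators on some Hilbert space.
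Rosenberg \cite{ros} showed that this is so for separable algebras, and it is
also known for algebras of type~I and, by work of Suri and Tomforde \cite{st},
for large classes of graph algebras. Akemann and Weaver \cite{aw} constructed a
counterexample from Jensen's diamond principle. Their method was developed by
Farah and Hirshberg \cite{fh}, by Vaccaro \cite{vac}, and by Calder\'on and
Farah \cite{cf}, and counterexamples in ZFC have recently been given by
Tanaka \cite{tan} and by OpenAI \cite{oai}.

These results leave open whether a counterexample can come from a group.
Tanaka's algebra is unital and simple and has a unique trace, as do many
reduced group \cstar algebras. Moreover, Akemann, Wassermann and Weaver
\cite{aww} showed that when $G$ is an uncountable free group, any two pure
states of $C^*_r(G)$ are conjugate by an automorphism. A counterexample needs
at least $\cont=2^{\aleph_0}$ generators \cite[Proposition~6]{aw}, which
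disposes of groups of cardinality less than $\cont$. For larger groups we know
of no general result.

The natural approach is to induce from a subgroup. If $G$ has an amenable
subgroup which is its own commensurator, then by a theorem of Mackey
\cite{mac1} distinct characters of that subgroup induce inequivalent
irreducible tempered representations. For an arbitrary group there are two
difficulties. An induced representation may be reducible, and there is then no
direct integral theory with which to decompose it. Also, inequivalent
representations of a subgroup may become equivalent after induction. The
counterexample in \cite{aw} is produced by just this kind of merging.

We meet the first difficulty by inducing only representations which are not
contained in anything induced from a smaller subgroup. Most of our work goes
into showing that there are enough of these. To meet the second we use the
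majorization principle of Herz \cite{herz}. It singles out an irreducible
tempered representation of $G$ which can only be induced from self-conjugate
representations. It then suffices to keep our representations inequivalent to
their complex conjugates as the subgroup grows.

After a section of preliminaries, we show in Section~\ref{section:maximal}
that every group has an irreducible tempered representation with a
{\em maximal vector\/}. Section~\ref{section:countable} concerns countable
groups. Its technical heart is Lemma~\ref{lemma:projection}, which finds a
projection whose conditional expectations are small uniformly over a compact
family of subgroups. From it we obtain a supply of {\em conservative\/}
representations in Corollary~\ref{cor:supply}.

In Section~\ref{section:extensions} we extend these representations as far as
possible. Theorem~\ref{theorem:perfect} gives an irreducible tempered
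representation with no maximal vector whenever $G$ has a nontrivial subgroup
with no proper subgroup of finite index. In Section~\ref{section:naimark} we
treat groups of cardinality at most $\cont$, and reduce the remaining case to
them. This yields our main result, Theorem~\ref{theorem:main}. No axioms beyond
ZFC are used. Section~\ref{section:examples} contains three short examples.

\section{Preliminaries.}\label{prelims}

Groups are discrete, representations are unitary, and Hilbert spaces need not
be separable. We regard a state $\phi$ of $C^*_r(G)$ as a function on $G$, and
write $(\pi_\phi,\Hh_\phi,\xi_\phi)$ for its GNS triple. If $K$ is a subgroup,
then $C^*_r(K)\subseteq C^*_r(G)$, and deleting the Fourier coefficients
outside $K$ gives a conditional expectation $E_K$. For a state $\phi$ of
$C^*_r(K)$, the GNS representation of $\phi\circ E_K$ is $\Ind_K^G\pi_\phi$.
Since pure states have pure extensions, each irreducible tempered
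representation of $K$ is contained in the restriction of one of $G$.

Temperedness is preserved by restriction, by induction, by tensoring with an
arbitrary representation, and by lifting from the quotient by an amenable
normal subgroup. We write $\lambda_X$ for the permutation representation on
$\ell^2(X)$. A representation is {\em self-conjugate\/} if it is equivalent to
its complex conjugate.

A {\em multiplier\/} on $G$ is a normalized $2$-cocycle $\omega$ with values in
$\TT$, and an {\em $\omega$-representation\/} satisfies
$\beta(g)\beta(h)=\omega(g,h)\beta(gh)$. It is tempered if it extends to the
\cstar algebra $C^*_r(G,\omega)$ generated by the regular
$\omega$-representation $\lambda_\omega$. By Fell's absorption principle,
tensoring with an ordinary representation again preserves temperedness.

We need the following part of Mackey's normal subgroup analysis \cite{mac2}.
For a representation $\sigma$ of $K\subseteq G$ and $x\in G$, let $\sigma^x$ be
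the representation $k\mapsto\sigma(x^{-1}kx)$ of $xKx^{-1}$.

\begin{lemma}\label{lemma:mackey}
Suppose $K\subseteq N\subseteq G$, $K$ is normal in $N$, and $\sigma$ is an
irreducible tempered representation of $K$ with $\sigma^x\cong\sigma$ for all
$x\in N$. Then there are a multiplier $\omega$ on $N/K$ and a projective
representation $\tilde\sigma$ of $N$ which extends $\sigma$ and whose
multiplier is the lift of $\overline\omega$. For any such pair, and any
irreducible tempered $\omega$-representation $\beta$ of $N/K$, the following
hold.

\textup{(1)} $\tau:=\tilde\sigma\otimes\beta$ is an irreducible tempered
representation of $N$ whose restriction to $K$ is $\sigma\otimes1$. Its
equivalence class determines that of $\beta$.

\textup{(2)} Suppose every $K$-invariant subspace of $\Ind_N^G\tau$ equivalent
to $\sigma$ lies in the fibre $\Hh_\tau$ over the identity coset. Then
$\Ind_N^G\tau$ is irreducible, and $\tau$ is the representation of $N$ on its
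$\sigma$-isotypic subspace.
\end{lemma}

\begin{proof}
For each $x$ in a transversal for $N/K$ containing $e$, choose a unitary $U_x$
with $U_x\sigma(k)U_x^*=\sigma(xkx^{-1})$, taking $U_e=1$. Put
$\tilde\sigma(xk)=U_x\sigma(k)$. By Schur's lemma this is a projective
representation, and its multiplier depends only on cosets.

An operator which intertwines $\tilde\sigma\otimes\beta$ and
$\tilde\sigma\otimes\beta'$ intertwines the restrictions to $K$, and so has the
form $1\otimes T$ with $T$ intertwining $\beta$ and $\beta'$. The
representation $\tilde\sigma\otimes\lambda_\omega$ is equivalent to
$\Ind_K^N\sigma$ and weakly contains $\tau$. This proves (1). In (2), an
operator commuting with $\Ind_N^G\tau$ preserves the $\sigma$-isotypic subspace
$\Hh_\tau$. It is scalar there, and $\Hh_\tau$ is generating.
\end{proof}

A group is {\em F-perfect\/} if it has no proper subgroup of finite index.
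Quotients, extensions and directed unions of F-perfect groups are F-perfect. In
any action of an F-perfect group the finite orbits are fixed points; in
particular, its finite conjugacy classes are central.

\begin{lemma}\label{lemma:countable}
Every nontrivial F-perfect group $K$ has a nontrivial countable F-perfect
subgroup.
\end{lemma}

\begin{proof}
For $g\in K$ and $n\ge1$ there is a finitely generated subgroup $L(g,n)$
containing $g$ all of whose homomorphisms to the symmetric group $S_n$ kill
$g$. Otherwise compactness of $(S_n)^K$ would give a homomorphism $K\to S_n$
not killing $g$. Starting from any $g\ne e$, we build in countably many steps a
countable subgroup which contains $L(h,n)$ for each of its elements $h$ and
each $n$. This subgroup has no nontrivial finite quotient.
\end{proof}

\begin{definition}\label{definition:conservative}
Suppose $\sigma$ is a projective representation of $K$ and $X$ is a $K$-set. A
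{\em covariant partition\/} for $\sigma$ is a family $(T_x)_{x\in X}$ of
positive operators with
\[
\sum_{x\in X}T_x=1\quad\text{strongly},\qquad
\sigma(k)T_x\sigma(k)^*=T_{kx}.
\]
If $\Mm$ is a family of subgroups, we say that $\sigma$ {\em avoids\/} $\Mm$ if
in every covariant partition $T_x=0$ whenever the stabilizer of $x$ belongs to
$\Mm$. We call $\sigma$ {\em conservative\/} if it avoids the subgroups of
infinite index.
\end{definition}

The projections $(P_x)_{x\in G/N}$ onto the fibres of $\Ind_N^G\tau$ form a
covariant partition. Covariant partitions can be restricted to subgroups and
compressed to invariant subspaces. Hence a conservative representation is not
contained in any representation induced from a subgroup of infinite index.

\begin{lemma}\label{lemma:lift}
Suppose $D$ is normal in $K$, $\beta'$ is a conservative projective
representation of $K/D$, and $\chi:K\to\TT$ is a function. Then
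$\beta(k):=\chi(k)\beta'(kD)$ is conservative.
\end{lemma}

\begin{proof}
Let $(T_x)$ be a covariant partition for $\beta$, and suppose $T_x\ne0$. Since
$T_{dx}=T_x$ for $d\in D$, the orbit $Dx$ is finite. Summing over $D$-orbits
gives a covariant partition for $\beta'$, so $Dx$ has only finitely many
translates.
\end{proof}

\section{Maximal vectors.}\label{section:maximal}

We use Herz's majorization principle \cite{herz} in the following form.

\begin{lemma}\label{lemma:herz}
Suppose $(\xi_i)_{i\in I}$ is a family of vectors in a tempered representation
$\pi$ of $G$. Then there are a tempered representation $\pi^\sharp$ and vectors
$\xi_i^\sharp$ such that $\norm{\xi_i^\sharp}=\norm{\xi_i}$ and
\[
\abs{\ip{\pi(g)\xi_i}{\xi_j}}\le
\ip{\pi^\sharp(g)\xi_i^\sharp}{\xi_j^\sharp},\qquad g\in G,\ i,j\in I.
\]
\end{lemma}

\begin{proof}
Any $r$ of the vectors define a positive functional on $M_r(C^*_r(G))$. It is a
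weak$^*$ limit of finite sums of vector functionals of the faithful
representation on $\ell^2(G)^r$. Hence there is a net of families
$(f_i^\alpha)_{i\in I}$ in $\ell^2(G;\ell^2)$, with
$\norm{f_i^\alpha}\le\norm{\xi_i}+1$, such that
\[
\ip{(\lambda_G(g)\otimes1)f_i^\alpha}{f_j^\alpha}\to\ip{\pi(g)\xi_i}{\xi_j}
\]
for all $g$, $i$ and $j$. Let $\abs{f_i^\alpha}\in\ell^2(G)$ be the pointwise
norm of $f_i^\alpha$. The absolute value of the left-hand side is at most
$\ip{\lambda_G(g)\abs{f_i^\alpha}}{\abs{f_j^\alpha}}$. Let $\pi^\sharp$ be the
ultrapower of $\lambda_G$ along an ultrafilter containing the tails of the net,
and let $\xi_i^\sharp$ be the class of $(\abs{f_i^\alpha})_\alpha$.
\end{proof}

\begin{definition}
A state $\phi$ of $C^*_r(G)$ is {\em maximal\/} if $\phi(g)\ge0$ for all $g$,
and no other state $\psi$ satisfies $\psi(g)\ge\phi(g)$ for all $g$. A unit
vector in a tempered representation is {\em maximal\/} if its vector state is.
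\end{definition}

\begin{prop}\label{prop:exist}
Every group $G$ has an irreducible tempered representation with a maximal
vector.
\end{prop}

\begin{proof}
Well-order $G$ as $(g_\alpha)$. Let $F_0$ be the state space of $C^*_r(G)$, let
$F_{\alpha+1}$ be the subset of $F_\alpha$ on which $\re\phi(g_\alpha)$ is
largest, and take intersections at limit ordinals. The intersection $F$ of all
these sets is a nonempty closed face, and its members have the same real part.

Fix $\phi\in F$. If $\psi$ is a state with $\re\psi\ge\re\phi$ pointwise, then
transfinite induction shows that $\psi\in F$. By Lemma~\ref{lemma:herz} there
is a state $\psi\ge\abs\phi$, and therefore $\re\phi=\psi\ge\abs\phi$. Thus
every member of $F$ is nonnegative, so $F=\{\phi\}$. It follows that $\phi$ is
pure and maximal.
\end{proof}

The next two proofs exploit the case of equality in Lemma~\ref{lemma:herz}, as
Wielandt \cite{wie} did for the corresponding inequality between matrices.

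\begin{prop}\label{prop:wielandt}
Suppose $\tau$ is an irreducible tempered representation of $N\subseteq G$. If
$\Ind_N^G\tau$ has a maximal vector, then $\tau$ is self-conjugate.
\end{prop}

\begin{proof}
Write $\pi=\Ind_N^G\tau$, and let $\xi$ be a maximal vector with state $\phi$.
Apply Lemma~\ref{lemma:herz} to the components $\xi_x:=P_x\xi$, $x\in G/N$. The
unit vector $\sum_x\delta_x\otimes\xi_x^\sharp$ in the tempered representation
$\lambda_{G/N}\otimes\pi^\sharp$ has a state $\psi$ with
\[
\psi(g)=\sum_x\ip{\pi^\sharp(g)\xi_x^\sharp}{\xi_{gx}^\sharp}
\ge\sum_x\abs{\ip{\pi(g)\xi_x}{\xi_{gx}}}
\ge\sum_x\ip{\pi(g)\xi_x}{\xi_{gx}}=\phi(g).
\]
By maximality $\psi=\phi$, so every term of the last sum is nonnegative. Choose
$x=hN$ with $\xi_x\ne0$. Then $\eta:=\pi(h)^*\xi_x$ is a nonzero vector in
$\Hh_\tau$, and $\ip{\tau(n)\eta}\eta\ge0$ for $n\in N$. A representation with
a cyclic vector whose coefficient is real is self-conjugate.
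\end{proof}

\begin{prop}\label{prop:untwist}
If the representation $\sigma$ in Lemma~\ref{lemma:mackey} has a maximal
vector, then one can take $\omega=1$.
\end{prop}

\begin{proof}
Let $\eta$ be a maximal vector. For every $s\in N$ choose a unitary $U_s$ with
$U_s\sigma(k)U_s^*=\sigma(sks^{-1})$, taking $U_e=1$. Automorphisms of $K$
preserve maximality, so each $\eta_s:=U_s\eta$ is maximal. Apply
Lemma~\ref{lemma:herz} to this family. Then $\eta_s^\sharp$ has the same state
as $\eta_s$, so there is an isometric intertwiner $V_s$ from $\sigma$ to
$\sigma^\sharp$ with $V_s\eta_s=\eta_s^\sharp$. The operator $V_e^*V_s$ is a
scalar $c_s$ with $\abs{c_s}\le1$, and
\[
c_s\ip{\sigma(k)\eta_s}\eta=\ip{\sigma^\sharp(k)\eta_s^\sharp}{\eta_e^\sharp}
\ge\abs{\ip{\sigma(k)\eta_s}\eta},\qquad k\in K.
\]
The right-hand side is nonzero for some $k$. Hence $\abs{c_s}=1$ and
$V_s=c_sV_e$. After replacing $U_s$ by $c_sU_s$ we have
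$V_eU_s\eta=\eta_s^\sharp$, and so
\begin{equation}\label{eq:cone}
\ip{\sigma(k)U_s\eta}{U_t\eta}\ge0,\qquad k\in K,\ s,t\in N.
\end{equation}
If $U_sU_t=zU_{st}$ with $z\in\TT$, then
\[
z\ip{\sigma(k)U_{st}\eta}{U_s\eta}=\ip{\sigma(s^{-1}ks)U_t\eta}\eta.
\]
This is nonzero for some $k$, so $z=1$ by \eqref{eq:cone}. Likewise, if
$k\in K$ and $U_k=z\sigma(k)$, then $z=\ip{\sigma(k^{-1})U_k\eta}\eta\ge0$.
Thus $U$ is a representation of $N$ extending $\sigma$.
\end{proof}

\section{A class of representations of countable groups.}
\label{section:countable}

We shall find conservative representations by Baire category in a state space,
a method familiar from the study of unitary duals; see for example \cite{klp}.
Here the difficulty is that there are uncountably many subgroups to avoid.

\begin{notation}\label{notation:factor}
Until Corollary~\ref{cor:supply}, $\Gamma$ is a countably infinite group and
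$\omega$ is a multiplier for which $\Rr:=\lambda_\omega(\Gamma)''$ is a factor,
necessarily of type $\mathrm{II}_1$. Put $u_g:=\lambda_\omega(g)$ and
$A:=C^*_r(\Gamma,\omega)$, and let $S(A)$ be the state space with the weak$^*$
topology. Let $\tr$ be the trace of $\Rr$, and let $\norm\cdot_r$ denote the
associated $L^r$-norms. A nonzero projection $q\in\Rr$ defines a state
$\phi_q:=\tr(q\,\cdot\,)/\tr(q)$.

For a subgroup $M$, let $E_M$ be the trace-preserving conditional expectation
onto $\{u_g:g\in M\}''$. It maps $A$ into $A$. Give the set $\Sub(\Gamma)$ of
subgroups the compact topology inherited from $\{0,1\}^\Gamma$. For $y\in A$
the map $M\mapsto E_M(y)$ is norm continuous, being a uniform limit of locally
constant maps.
\end{notation}

\begin{lemma}\label{lemma:measure}
Suppose $\Mm\subseteq\Sub(\Gamma)$ is a closed set of subgroups of infinite
index, $F\subseteq\Gamma$ is finite, and $\epsilon>0$. Then there is a finitely
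supported probability measure $\nu$ on $\Gamma$ with $\nu(xMy)<\epsilon$ for
all $M\in\Mm$ and $x,y\in F$.
\end{lemma}

\begin{proof}
Let $\mu$ be a symmetric probability measure of full support, and for
$M\in\Mm$ let $Q$ be the self-adjoint contraction $\lambda_{\Gamma/M}(\mu)$.
Then
\[
\mu^{*n}(xMy)=\ip{Q^n\delta_{y^{-1}M}}{\delta_{xM}}
\le\norm{Q^n\delta_{y^{-1}M}}=\mu^{*2n}(y^{-1}My)^{1/2}.
\]
A vector fixed by $Q^2$ is $\Gamma$-invariant, and hence zero because
$\Gamma/M$ is infinite. So the right-hand side decreases to $0$. It is
continuous in $M$, and by Dini's theorem the convergence is uniform on $\Mm$.
Take $n$ large and approximate $\mu^{*n}$ in $\ell^1$-norm.
\end{proof}

For a single subgroup, estimates like the next one are familiar consequences of
infinite index, going back to Pimsner and Popa \cite{pp}. We need one
projection which serves for every subgroup in the family.

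\begin{lemma}\label{lemma:projection}
Suppose $\Mm$ is as in Lemma~\ref{lemma:measure}, $p\in\Rr$ is a nonzero
projection, and $0<\theta<1$. Then there is a nonzero projection $q\le p$ such
that $\norm{E_M(q)}_2^2\le\theta\tr(q)$ for every $M\in\Mm$.
\end{lemma}

\begin{proof}
We may assume that $\Mm$ is nonempty. The seminorm
$\mnorm z:=\sup_{M\in\Mm}\norm{E_M(z)}_2$ satisfies
\[
\abs{\tr(z)}\le\mnorm z=\mnorm{z^*}\le\norm z_2.
\]
Put $t=\theta/2$. It suffices to find projections $q\le p$ with $\mnorm{q-tp}$
arbitrarily small. For then $\tr(q)$ tends to $t\tr(p)$, while
$\limsup\mnorm q^2\le t^2\tr(p)$.

Fix $\epsilon>0$ and $0<\delta<\frac12$, and let
\[
\Zz:=\{\,z\in\Rr:0\le z\le p,\ \mnorm{z-tp}\le\epsilon\tr(z^2)\,\}.
\]
For $z\in\Zz$ let $f_z$ be the spectral projection of $z$ for
$[\delta,1-\delta]$.

\medskip
\noindent{\sc Claim:} There is $\gamma>0$ such that, whenever $z\in\Zz$ and
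$\tr(f_z)\ge\delta$, some $z'\in\Zz$ has $\tr(z'^2)\ge\tr(z^2)+\gamma$.
\medskip

Granting this, start at $tp\in\Zz$. Since $\tr(z^2)\le1$ on $\Zz$, after
finitely many steps we reach $z\in\Zz$ with $\tr(f_z)<\delta$. The spectral
projection $q$ of $z$ for $(\frac12,1]$ has $\norm{q-z}_2^2\le\delta+\delta^2$.
Hence $\mnorm{q-tp}\le\epsilon+(\delta+\delta^2)^{1/2}$, and the lemma follows.

\medskip
\noindent{\em Proof of Claim:\/} Fix an integer $k\ge1/\delta$, put
$C=30/\delta$ and $\kappa=\delta/(8k)$, and choose $R$ so large that
\begin{equation}\label{eq:R}
CR^{-4}\le\kappa,\qquad(1+\sqrt C)R^{-1}\le\epsilon\delta\kappa.
\end{equation}
We show that $\gamma:=\kappa\delta^2R^{-2}$ works. Let $z$ be given and write
$f=f_z$. Since $\Rr$ is a $\mathrm{II}_1$ factor and $\tr(f)\ge1/k$, there are
partial isometries $v_1,\dots,v_k$ with $\sum_iv_i^*v_i=1$ and $v_iv_i^*\le f$.

For a finitely supported probability measure $\nu$ and signs $s_g=\pm1$,
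consider
\[
a=\sum_gs_g\,\nu(g)^{1/2}u_g,\qquad\text{so that }\norm a_2=1.
\]
We first choose $\nu$ so that, whatever the signs,
\begin{equation}\label{eq:null}
\norm a_6^6\le C\quad\Longrightarrow\quad
\mnorm{v_iaf}\le R^{-2}\ \text{ for }1\le i\le k.
\end{equation}
By Kaplansky's density theorem, $v_i$ and $f$ can be approximated in
$\norm\cdot_3$ by contractions $v_i'$ and $f'$ in the linear span of the $u_g$.
H\"older's inequality gives
\[
\norm{v_iaf-v_i'af'}_2\le
\bigl(\norm{v_i-v_i'}_3+\norm{f-f'}_3\bigr)\norm a_6,
\]
so we can fix approximants which make this at most $R^{-2}/2$ whenever
$\norm a_6^6\le C$. Since $\norm{E_M(u_xau_y)}_2^2=\nu(x^{-1}My^{-1})$,
Lemma~\ref{lemma:measure} now provides $\nu$ with
$\mnorm{v_i'af'}\le R^{-2}/2$. This gives \eqref{eq:null}.

Next choose the signs independently and uniformly at random. The mean of
$\norm{af}_2^2$ is $\tr(f)\ge\delta$. Expanding $\tr((a^*a)^3)$ and using
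$\abs{\tr(u)}\le1$ for unitaries $u$, we see that the mean of $\norm a_6^6$ is
at most that of $(\sum_gs_g\nu(g)^{1/2})^6$, which is at most $15$. So for some
choice of signs
\[
\norm{af}_2^2-\tfrac\delta{30}\norm a_6^6\ge\tfrac\delta2.
\]
Since $\norm{af}_2\le1$, this forces $\norm a_6^6\le C$. Also
$\sum_i\norm{v_iaf}_2^2=\norm{af}_2^2\ge\delta/2$. Taking the real or imaginary
part of a suitable $v_iaf$, we obtain a self-adjoint $b\in f\Rr f$ with
\[
\norm b_2^2\ge2\kappa,\qquad\norm b_6^6\le C,\qquad\mnorm b\le R^{-2}.
\]

Let $b_0:=b\,1_{[-R,R]}(b)\in f\Rr f$. Then
$\norm{b-b_0}_2^2\le CR^{-4}\le\kappa$, whence $\norm{b_0}_2^2\ge\kappa$ and
$\mnorm{b_0}\le(1+\sqrt C)R^{-2}$. Changing the sign of $b$ if necessary,
assume that $\tr(zb_0)\ge0$, and put $z':=z+\delta R^{-1}b_0$. Since $f\le p$
commutes with $z$ and $\delta f\le zf\le(1-\delta)f$, we have $0\le z'\le p$.
Moreover $\tr(z'^2)\ge\tr(z^2)+\gamma$, and $\mnorm{z'-z}\le\epsilon\gamma$ by
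\eqref{eq:R}. Hence $z'\in\Zz$.
\end{proof}

\begin{lemma}\label{lemma:slice}
The pure states form a dense $G_\delta$ subset of $S(A)$. For each nonempty
open $V\subseteq S(A)$ there is a nonzero projection $p\in\Rr$ such that
$\phi_q\in V$ for every nonzero projection $q\le p$.
\end{lemma}

\begin{proof}
Every nonzero ideal of $A$ is weakly dense in $\Rr$, so $A$ is prime and
antiliminal. The pure states of a unital algebra with these two properties are
dense in its state space \cite[11.2.4]{dix}. They form a $G_\delta$ because $A$
is separable. By Choquet's lemma, the open slices containing an extreme point
of a compact convex set are a neighbourhood base at that point. So $V$ contains
a nonempty set $\{\psi:\psi(a)>0\}$ with $a=a^*\in A$. Let $p$ be the spectral
projection of $a$ for $(0,\infty)$.
\end{proof}

\begin{prop}\label{prop:generic}
Suppose $\Gamma$ and $\omega$ are as in Notation~\ref{notation:factor}.

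\textup{(1)} Let $\Mm$ be a conjugation-invariant family of subgroups of
infinite index which is a countable union of closed subsets of $\Sub(\Gamma)$.
Then $\pi_\phi$ avoids $\Mm$ for a comeagre set of $\phi\in S(A)$.

\textup{(2)} If $\omega=1$, then $\pi_\phi$ is not self-conjugate for a
comeagre set of $\phi\in S(A)$.

\textup{(3)} Every comeagre subset of $S(A)$ contains $\cont$ mutually
inequivalent pure states.
\end{prop}

\begin{proof}
(1) Write $\Mm=\bigcup_n\Mm_n$ with $\Mm_n$ closed. For $0<\epsilon<1$ let
$\Uu(n,\epsilon)$ be the set of states $\phi$ such that for every $M\in\Mm_n$
there is $y\in A$ with
\begin{equation}\label{eq:test}
0\le y\le1,\qquad\phi(y)>1-\epsilon,\qquad\norm{E_M(y)}<\epsilon.
\end{equation}
The last condition is open in $M$. By compactness, finitely many elements $y$
suffice for a given $\phi$, so $\Uu(n,\epsilon)$ is open.

To see that it is dense, let $V$ be nonempty and open, and put
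$\theta=\epsilon/2$. Lemmas~\ref{lemma:slice} and~\ref{lemma:projection} give
$\phi_q\in V$ with
\[
\phi_q(E_M(q))=\norm{E_M(q)}_2^2/\tr(q)\le\theta^2,\qquad M\in\Mm_n.
\]
Fix $M\in\Mm_n$, and choose positive contractions $a_j\in A$ with
$\norm{a_j-q}_2\to0$. Put
\[
h_j:=\theta^{1/2}(\theta+E_M(a_j))^{-1/2},\qquad y_j:=h_ja_jh_j\in A.
\]
Then $0\le y_j\le1$ and $E_M(y_j)=h_jE_M(a_j)h_j\le\theta$. In $\norm\cdot_2$
we have $y_j\to hqh$, where $h:=\theta^{1/2}(\theta+E_M(q))^{-1/2}$. The
Cauchy--Schwarz inequality in $q\Rr q$ and Jensen's inequality give
\[
\phi_q(hqh)\ge\phi_q(h)^2\ge\frac\theta{\theta+\phi_q(E_M(q))}
\ge\frac1{1+\theta}>1-\epsilon.
\]
So $y_j$ satisfies \eqref{eq:test} for large $j$, and
$\phi_q\in\Uu(n,\epsilon)$.

Now suppose $\phi$ lies in $\Uu(n,1/m)$ for all $n$ and all $m\ge2$, and let
$(T_x)_{x\in X}$ be a covariant partition for $\pi_\phi$. The usual dilation
\[
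W\eta:=\sum_x\delta_x\otimes T_x^{1/2}\eta
\]
is an isometry intertwining $\pi_\phi$ with $\Pi:=\lambda_X\otimes\pi_\phi$,
and $\Pi$ is a representation of $A$. Suppose the stabilizer $M$ of $x$ belongs
to $\Mm$, and put $\zeta:=\delta_x\otimes T_x^{1/2}\xi_\phi$. Since
$\ip{\Pi(u_g)\zeta}\zeta=0$ for $g\notin M$, any $y$ as in \eqref{eq:test}
satisfies
\[
\norm{\Pi(y)\zeta}^2\le\ip{\Pi(y)\zeta}\zeta
=\ip{\Pi(E_M(y))\zeta}\zeta\le\epsilon.
\]
Also $\norm{\Pi(1-y)W\xi_\phi}^2\le\phi(1-y)<\epsilon$. Therefore
\[
\norm\zeta^2=\ip{W\xi_\phi}\zeta
=\ip{W\xi_\phi}{\Pi(y)\zeta}+\ip{\Pi(1-y)W\xi_\phi}\zeta\le2\sqrt\epsilon.
\]
Thus $T_x\xi_\phi=0$. The same holds at every point of the orbit of $x$,
because $\Mm$ is conjugation-invariant. By covariance and cyclicity, $T_x=0$.

(2) Transposition on $\ell^2(\Gamma)$ gives an involutive
$*$-antiautomorphism $\iota$ of $A$ and of $\Rr$ with $\iota(u_g)=u_{g^{-1}}$.
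The GNS representation of $\phi\circ\iota$ is the conjugate of $\pi_\phi$.
Equivalent pure states of $A$ are conjugate by a unitary of $A$. So if $\phi$
is pure and $\pi_\phi$ is self-conjugate, then $\phi$ belongs to one of the
closed sets
\[
Z_\alpha:=\{\,\psi\in S(A):\norm{\psi-\psi\circ\alpha}\le\tfrac1{10}\,\},
\qquad\alpha=\Ad u\circ\iota,
\]
where $u$ runs through a countable dense set of unitaries of $A$. We show that
$Z_\alpha$ has empty interior.

If not, Lemma~\ref{lemma:slice} gives $p\ne0$ with $\phi_q\in Z_\alpha$ for all
nonzero $q\le p$. A normal functional has the same norm on $A$ as on $\Rr$, so
$\tr(q\alpha(q))\ge\frac9{10}\tr(q)$. Since $\alpha$ preserves the trace,
$\norm{q-\alpha(q)}_2^2\le\frac15\tr(q)$. Let $s_1,s_2,s_3$ be the Pauli
matrices in a unital copy of $M_2(\CC)$ in $p\Rr p$, so that
$s_1s_2=is_3=-s_2s_1$. Taking $q=(p\pm s_j)/2$ gives
$\norm{s_j-\alpha(s_j)}_2\le2\norm p_2/\sqrt{10}$. But
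$i\alpha(s_3)=\alpha(s_2)\alpha(s_1)$, and hence
\[
2\norm p_2=\norm{is_3-s_2s_1}_2\le\sum_{j=1}^3\norm{s_j-\alpha(s_j)}_2
\le\frac6{\sqrt{10}}\norm p_2,
\]
which is false.

(3) If $\phi$ is pure, then each $\phi_q$ is disjoint from $\phi$, and so has
distance $2$ from it. By Lemma~\ref{lemma:slice} the closed set
$\{\psi:\norm{\psi-\phi}\le1\}$ is nowhere dense. Countably many sets of this
form cover the equivalence class of $\phi$, which is therefore meagre. The set
of pairs of equivalent pure states is analytic, so by the Kuratowski--Ulam
theorem it is meagre in $S(A)\times S(A)$. Mycielski's theorem
\cite[19.1]{kec} now gives a Cantor set of mutually inequivalent pure states
inside any prescribed comeagre set.
\end{proof}

\begin{cor}\label{cor:supply}
Suppose $\Gamma$ is a countable group.

\textup{(1)} If $\Gamma$ is F-perfect, then for every multiplier $\omega$ it
has a conservative irreducible tempered $\omega$-representation.

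\textup{(2)} If $\Gamma$ is F-perfect and nontrivial, then it has a
conservative irreducible tempered representation which is not self-conjugate.

\textup{(3)} If $\Gamma$ is finitely generated and nonamenable, then it has
$\cont$ mutually inequivalent conservative irreducible tempered
representations.
\end{cor}

\begin{proof}
In a countable F-perfect group, the subgroups of infinite index form the union
of the closed sets $\{M:g\notin M\}$. In a finitely generated group they form a
closed set, because subgroups of finite index are finitely generated. So in
either case this family is admissible in Proposition~\ref{prop:generic}(1).

(1) Represent a simple quotient $B$ of $C^*_r(\Gamma,\omega)$ faithfully, and
let $u$ be the resulting tempered $\omega$-representation. Let $D$ be the
normal subgroup on which $u$ is scalar. Then $u(g)=\chi(g)u'(gD)$ for a
function $\chi:\Gamma\to\TT$ and a projective representation $u'$ of
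$\Gamma/D$, with multiplier $\omega'$, say. Every $\omega'$-representation
$\beta'$ lifts to an $\omega$-representation $\beta(g):=\chi(g)\beta'(gD)$. The
lift of $\lambda_{\omega'}$ is contained in the tempered representation
$\lambda_{\Gamma/D}\otimes u$, so $\beta$ is tempered whenever $\beta'$ is. By
Lemma~\ref{lemma:lift} it suffices to treat $(\Gamma/D,\omega')$.

If $\Gamma/D$ is trivial there is nothing to prove. Otherwise it is infinite,
and we check that $\lambda_{\omega'}(\Gamma/D)''$ is a factor, following
Kleppner \cite{kle}. The Fourier coefficients of a central element are square
summable and have constant modulus on conjugacy classes. So each $z$ in their
support has a finite class, and is therefore central in $\Gamma/D$. Comparing
coefficients then gives $\omega'(z,g)=\omega'(g,z)$ for all $g$. Hence $u'(z)$
is central in $B$, so it is scalar and $z=e$. Now apply Lemma~\ref{lemma:slice}
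and Proposition~\ref{prop:generic}(1).

(2) Suppose first that $\Gamma$ is amenable and has a nontrivial character.
This character is tempered and conservative. It is not real, since $\Gamma$ has
no subgroup of index $2$.

In the other cases there is an amenable normal subgroup $D\ne\Gamma$ such that
all nontrivial conjugacy classes of $\Gamma/D$ are infinite. If $\Gamma$ is
nonamenable, let $D$ be its amenable radical, and note that in any group the
elements with finite conjugacy class form an amenable normal subgroup. If
$\Gamma$ has no nontrivial character, let $D$ be its centre. Then $\Gamma$ is
perfect, so $\Gamma/D$ has trivial centre by Gr\"un's lemma, and it is
F-perfect. In both cases the von Neumann algebra of $\Gamma/D$ is a
$\mathrm{II}_1$ factor. Apply Lemma~\ref{lemma:slice} and
Proposition~\ref{prop:generic}(1),(2) to $\Gamma/D$, and lift by
Lemma~\ref{lemma:lift}.

(3) Apply Proposition~\ref{prop:generic}(1),(3) to the quotient by the amenable
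radical, and lift in the same way.
\end{proof}

\section{Extensions of conservative representations.}
\label{section:extensions}

We return to an arbitrary group $G$.

\begin{notation}
Let $\Cc$ be the set of pairs $(K,\phi)$ in which
\begin{itemize}
\item $K$ is an F-perfect subgroup of $G$,
\item $\phi$ is a pure state of $C^*_r(K)$, and
\item $\pi_\phi$ is conservative and not self-conjugate.
\end{itemize}
Write $(K,\phi)\le(K',\phi')$ if $K\subseteq K'$ and $\phi'$ extends $\phi$.
\end{notation}

Since $K$ is F-perfect, $\pi_\phi$ is conservative exactly when every covariant
partition for it vanishes off the fixed points of $K$.

\begin{lemma}\label{lemma:chains}
Every nonempty chain in $\Cc$ has an upper bound.
\end{lemma}

\begin{proof}
Given a chain $(K_i,\phi_i)$, let $K=\bigcup K_i$, and let $\phi$ be the state
of $C^*_r(K)$ which extends every $\phi_i$. Then $K$ is F-perfect and $\phi$ is
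pure. Let $Q_i$ be the projection onto the closed span of
$\pi_\phi(K_i)\xi_\phi$. The group $K_i$ acts on this subspace by
$\pi_{\phi_i}$, and the $Q_i$ increase to $1$.

Let $(T_x)$ be a covariant partition for $\pi_\phi$. If $x$ is not fixed by
$K$, then eventually it is not fixed by $K_i$, and $Q_iT_xQ_i=0$. Thus $T_x=0$.
If an antiunitary $J$ commuted with $\pi_\phi(K)$, then some $Q_iJQ_i$ would be
a nonzero antilinear operator commuting with $\pi_{\phi_i}(K_i)$. By Schur's
lemma $\pi_{\phi_i}$ would be self-conjugate. Hence $(K,\phi)\in\Cc$.
\end{proof}

\begin{prop}\label{prop:terminal}
Suppose $(K,\phi)$ is a maximal element of $\Cc$. Put $\sigma=\pi_\phi$ and
\[
N:=\{\,x\in G:xKx^{-1}=K,\ \sigma^x\cong\sigma\,\}.
\]

\textup{(1)} $N/K$ has no nontrivial F-perfect subgroup.

\textup{(2)} If $\tau=\tilde\sigma\otimes\beta$ is as in
Lemma~\ref{lemma:mackey}, then $\Ind_N^G\tau$ is irreducible.
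\end{prop}

\begin{proof}
(1) Otherwise Lemma~\ref{lemma:countable} gives $K\subsetneq K'\subseteq N$
with $K'/K$ countable and F-perfect. Then $K'$ is F-perfect. Apply
Lemma~\ref{lemma:mackey} to $K\subseteq K'$, and use
Corollary~\ref{cor:supply}(1) to choose a conservative irreducible tempered
$\omega$-representation $\beta'$ of $K'/K$. Then
$\sigma':=\tilde\sigma\otimes\beta'$ is an irreducible tempered representation
of $K'$. Its restriction to $K$ is a multiple of $\sigma$, so it is not
self-conjugate.

Let $(T_x)_{x\in X}$ be a covariant partition for $\sigma'$. If $x$ is not
fixed by $K$, then the compression of $T_x$ to each subspace
$\Hh_\sigma\otimes\zeta$ is zero. Since $T_x$ is positive, $T_x=0$. If $x$ is
fixed by $K$, then $T_x$ commutes with $\sigma(K)\otimes1$, so
$T_x=1\otimes T_x'$. The operators $T_x'$ form a covariant partition for
$\beta'$ on the $K'/K$-set of $K$-fixed points. They therefore vanish off the
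fixed points of $K'$. Thus $\sigma'$ is conservative. Any unit vector
$\xi_\phi\otimes\zeta$ now defines an element of $\Cc$ strictly above
$(K,\phi)$, a contradiction.

(2) We verify the hypothesis of Lemma~\ref{lemma:mackey}(2). Let $\Hh_1$ be a
$K$-invariant subspace of $\Ind_N^G\tau$ equivalent to $\sigma$, and suppose
that $P_{xN}\Hh_1\ne0$. Since $\sigma$ is conservative, $K$ fixes the coset
$xN$; that is, $x^{-1}Kx\subseteq N$. The image of $x^{-1}Kx$ in $N/K$ is
F-perfect, and hence trivial by (1). Thus $K\subseteq xKx^{-1}$.

The group $xKx^{-1}$ acts on the fibre over $xN$ by a multiple of $\sigma^x$,
and $P_{xN}$ commutes with $K$. It follows that $\sigma$ is contained in the
restriction of $\sigma^x$ to $K$, so $\phi$ extends to a vector state $\phi'$
of $\sigma^x$. Like $\sigma$, the representation $\sigma^x$ is irreducible,
conservative and not self-conjugate. Hence $(xKx^{-1},\phi')\in\Cc$. By
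maximality $xKx^{-1}=K$ and $\sigma^x\cong\sigma$, so $x\in N$.
\end{proof}

\begin{theorem}\label{theorem:perfect}
Suppose $G$ has a nontrivial F-perfect subgroup. Then $G$ has an irreducible
tempered representation with no maximal vector. In particular, $G$ has at least
two inequivalent irreducible tempered representations.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma:countable} and Corollary~\ref{cor:supply}(2), $\Cc$ is
nonempty. By Lemma~\ref{lemma:chains} and Zorn's lemma it has a maximal element
$(K,\phi)$. Define $\sigma$ and $N$ as in Proposition~\ref{prop:terminal}, and
let $\tau=\tilde\sigma\otimes\beta$, where $\beta$ is any irreducible
representation of $C^*_r(N/K,\omega)$. Then $\Ind_N^G\tau$ is irreducible and
tempered. The restriction of $\tau$ to $K$ is a multiple of $\sigma$, so $\tau$
is not self-conjugate. By Proposition~\ref{prop:wielandt}, $\Ind_N^G\tau$ has
no maximal vector. It is therefore inequivalent to the representation of
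Proposition~\ref{prop:exist}.
\end{proof}

\section{Naimark's problem.}\label{section:naimark}

An infinite group to which Theorem~\ref{theorem:perfect} does not apply has an
infinite quotient of cardinality at most $\cont$. We therefore treat groups of
this size next. The first half of the proof is a counting argument in the
spirit of \cite{ros}. The second half uses the fact, exploited in \cite{aw},
that a pure state has pure restrictions to many small subalgebras.

\begin{prop}\label{prop:small}
Suppose $G$ is a nontrivial group of cardinality at most $\cont$. Then $G$ has
at least two inequivalent irreducible tempered representations.
\end{prop}

\begin{proof}
Suppose that $\pi$, acting on $\Hh$, is the only one. Then $\pi$ is faithful on
$C^*_r(G)$, so it is not the trivial representation. Thus $G$ is nonamenable,
and has a finitely generated nonamenable subgroup $L$.

\medskip
\noindent{\sc Claim~1:} $\pi$ is not induced from a subgroup of cardinality
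less than $\cont$.

\noindent{\sc Claim~2:} If $\xi\in\Hh$ is a unit vector and $\kappa$ is an
infinite cardinal, then each subgroup of cardinality at most $\kappa$ lies in a
subgroup $K$ of cardinality at most $\kappa$ such that the state of $\xi$ is
pure on $C^*_r(K)$.

\medskip
\noindent{\em Proof of Claim~1:\/} Suppose $\pi=\Ind_K^G\sigma$ and
$\kappa:=\abs K+\aleph_0<\cont$. Then $\sigma$ is irreducible, so its dimension
is at most $\kappa$. Let $\rho$ be a conservative irreducible tempered
representation of $L$. It is contained in the restriction of $\pi$, and being
conservative it has a nonzero component over some finite $L$-orbit in $G/K$.
Hence $\rho$ is contained in $\Ind_{L_0}^L(\sigma\circ\theta)$ for a subgroup
$L_0$ of finite index in $L$ and a homomorphism $\theta:L_0\to K$.

There are only countably many $L_0$, and each is finitely generated. So there
are at most $\kappa$ pairs $(L_0,\theta)$. Each gives a representation of
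dimension at most $\kappa$, which contains at most $\kappa$ inequivalent
irreducible representations. This leaves at most $\kappa$ possibilities for
$\rho$, contrary to Corollary~\ref{cor:supply}(3).

\medskip
\noindent{\em Proof of Claim~2:\/} Let $K_1$ be the given subgroup. Having
chosen $K_n$, take a dense subset of cardinality at most $\kappa$ in the unit
sphere of the closed span of $\pi(K_n)\xi$. By Kadison's transitivity theorem,
any one of these vectors is mapped to any other by a contraction in
$C^*_r(G)$. Each element of $C^*_r(G)$ is supported on a countable subgroup, so
we can choose $K_{n+1}\supseteq K_n$ of cardinality at most $\kappa$ such that
$C^*_r(K_{n+1})$ contains one such contraction for each pair. Let
$K=\bigcup K_n$. Then every unit vector in the closed span of $\pi(K)\xi$ is
cyclic for that subspace, so $K$ acts on it irreducibly.

\medskip
Let $(\zeta_\alpha)_{\alpha<\cont}$ be a total family in $\Hh$. We construct
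increasing subgroups $K_\alpha$ for $\alpha\le\cont$, with
$\abs{K_\alpha}\le\abs\alpha+\aleph_0$, and pure states $\phi_\alpha$ of
$C^*_r(K_\alpha)$ which extend one another. Put
\[
\Ee_\alpha:=\{\,\xi\in\Hh:\pi(a)\xi=0\text{ whenever }
a\in C^*_r(K_\alpha)\text{ and }\phi_\alpha(a^*a)=0\,\}.
\]
Since $\phi_\alpha$ is pure, the unit vectors of this subspace are exactly
those whose states extend $\phi_\alpha$. We shall arrange that
$\Ee_{\alpha+1}\perp\zeta_\alpha$.

Begin with the trivial subgroup, and take unions at limit ordinals. Suppose
$\phi_\alpha$ is given, with $\alpha<\cont$. Every pure extension of
$\phi_\alpha$ to $C^*_r(G)$ is a vector state of $\pi$. If
$\dim\Ee_\alpha\le1$, there is only one pure extension, and by the
Krein--Milman theorem there is no other state extension. Then
$\phi_\alpha\circ E_{K_\alpha}$ is pure, so $\pi$ is induced from $K_\alpha$,
contrary to Claim~1.

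Hence $\Ee_\alpha$ contains a unit vector $\xi$ orthogonal to $\zeta_\alpha$.
By the transitivity theorem there is a self-adjoint $a\in C^*_r(G)$ with
$\pi(a)\xi=0$ and $\pi(a)\zeta_\alpha=\zeta_\alpha$. By Claim~2 we can choose
$K_{\alpha+1}\supseteq K_\alpha$ so that $a\in C^*_r(K_{\alpha+1})$ and the
state $\phi_{\alpha+1}$ of $\xi$ on $C^*_r(K_{\alpha+1})$ is pure. Then
$\pi(a)$ annihilates $\Ee_{\alpha+1}$, so $\Ee_{\alpha+1}\perp\zeta_\alpha$.

Finally, a pure extension of $\phi_\cont$ is given by a unit vector which lies
in every $\Ee_\alpha$. This vector is orthogonal to a total family, which is
absurd.
\end{proof}

\begin{theorem}\label{theorem:main}
Suppose $G$ is a discrete group whose irreducible tempered representations are
all equivalent. Then $G$ is trivial.
\end{theorem}

\begin{proof}
Suppose $G$ is nontrivial, and let $\pi$ be its irreducible tempered
representation. By Proposition~\ref{prop:small}, $G$ is infinite. By
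Theorem~\ref{theorem:perfect}, no subgroup of finite index in $G$ is F-perfect.
So there is a strictly decreasing sequence of normal subgroups of finite index.
Let $K$ be their intersection. Then $G/K$ is infinite and embeds in a countable
product of finite groups, so $\abs{G/K}\le\cont$.

By Proposition~\ref{prop:exist}, $K$ has an irreducible tempered representation
$\sigma$ with a maximal vector. Let $N:=\{x\in G:\sigma^x\cong\sigma\}$. By
Proposition~\ref{prop:untwist}, $\sigma$ extends to a representation
$\tilde\sigma$ of $N$. Let $\beta$ be an irreducible tempered representation of
$N/K$. On the fibre of $\Ind_N^G(\tilde\sigma\otimes\beta)$ over $xN$, the
group $K$ acts by a multiple of $\sigma^x$. So Lemma~\ref{lemma:mackey} shows
that this induced representation is irreducible and tempered, and that it
determines the class of $\beta$. Hence $N/K$ has only one irreducible tempered
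representation. By Proposition~\ref{prop:small} we have $N=K$, and thus
$\pi\cong\Ind_K^G\sigma$.

Since $\pi$ is faithful and irreducible, $C^*_r(G)$ has trivial centre. So all
nontrivial conjugacy classes of $G$ are infinite. Start with a countable
subgroup whose image in $G/K$ is infinite, and repeatedly adjoin countably many
conjugating elements. We obtain a countable subgroup $L$ in which all
nontrivial conjugacy classes are infinite and $L\cap K$ has infinite index. By
Lemma~\ref{lemma:slice} and Proposition~\ref{prop:generic}(1), $L$ has an
irreducible tempered representation $\rho$ which avoids the normal subgroup
$L\cap K$.

Now $\rho$ is contained in the restriction of $\pi$. Compressing the
projections $(P_x)_{x\in G/K}$ gives a covariant partition for $\rho$ in which
every stabilizer is $L\cap K$. All its members must therefore vanish, although
their sum is $1$. This contradiction proves the theorem.
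\end{proof}

\begin{cor}\label{cor:naimark}
No counterexample to Naimark's problem is isomorphic, or even Morita
equivalent, to the reduced \cstar algebra of a discrete group. If $G$ is
nontrivial, then the inner automorphisms of $C^*_r(G)$ do not act transitively
on its pure states.
\end{cor}

\begin{proof}
Morita equivalent algebras have the same spectrum, and those Morita equivalent
to $\CC$ are the algebras of compact operators. Inner automorphisms preserve
the equivalence class of a pure state.
\end{proof}

\begin{remark}
We do not know whether every infinite group has infinitely many inequivalent
irreducible tempered representations. Under the diamond principle there are
simple \cstar algebras with any prescribed finite number \cite{fh}.
\end{remark}

\section{Examples}\label{section:examples}

\subsection*{A. Simple groups and linear groups.}
Theorem~\ref{theorem:perfect} applies to every group which contains an infinite
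simple group or a copy of $\QQ$. Sometimes a representation with no maximal
vector can be written down. Let $G=\mathrm{PGL}_2(k)$, with $k$ an
algebraically closed field of characteristic zero and of any cardinality. The
upper triangular subgroup $B\cong k\rtimes k^\times$ is amenable and F-perfect,
so each nontrivial character $\chi$ of $B$ gives an element of $\Cc$. The only
finite $B$-orbit in the projective line $G/B$ is the identity coset. Hence
$\Ind_B^G\chi$ is irreducible by Lemma~\ref{lemma:mackey}(2), and it has no
maximal vector by Proposition~\ref{prop:wielandt}.

\subsection*{B. Self-conjugacy can return after induction.}
Let $G=\QQ\rtimes\{\pm1\}$. The elements of $\Cc$ are the pairs $(\QQ,\chi)$
with $\chi$ a nontrivial character, and each has $N=\QQ$. The representation
$\Ind_\QQ^G\chi$ is self-conjugate, as is every irreducible representation of
this group. Thus self-conjugacy alone cannot distinguish the two
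representations in Theorem~\ref{theorem:perfect}.
Proposition~\ref{prop:wielandt} is what allows us to test it on the inducing
subgroup instead.

\subsection*{C. Free groups.}
A residually finite group has no nontrivial F-perfect subgroup, so for such
groups Theorem~\ref{theorem:main} rests on the arguments of
Section~\ref{section:naimark}. For a free group the conclusion also follows
from \cite{mac1}, by inducing characters from the subgroup generated by a free
generator. Uncountable free groups show that the word `inner' cannot be dropped
from Corollary~\ref{cor:naimark}, since for them the full automorphism group of
$C^*_r(G)$ is transitive on pure states \cite{aww}.

\begin{thebibliography}{99}

\bibitem{aww} C. Akemann, S. Wassermann and N. Weaver,
{\em Pure states on free group \cstar algebras},
Glasgow Math. J. {\bf 52} (2010), 151--154.

\bibitem{aw} C. Akemann and N. Weaver,
{\em Consistency of a counterexample to Naimark's problem},
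Proc. Natl. Acad. Sci. USA {\bf 101} (2004), 7522--7525.

\bibitem{cf} D. Calder\'on and I. Farah,
{\em Can you take Akemann--Weaver's $\diamondsuit_{\aleph_1}$ away?},
J. Funct. Anal. {\bf 285} (2023); arXiv:2006.06886.

\bibitem{dix} J. Dixmier, {\em \cstar algebras}, North-Holland, 1977.

\bibitem{fh} I. Farah and I. Hirshberg,
{\em Simple nuclear \cstar algebras not isomorphic to their opposites},
Proc. Natl. Acad. Sci. USA {\bf 114} (2017), 6244--6249.

\bibitem{herz} C. Herz, {\em Sur le ph\'enom\`ene de Kunze--Stein},
C. R. Acad. Sci. Paris S\'er. A {\bf 271} (1970), 491--493.

\bibitem{kec} A. S. Kechris, {\em Classical descriptive set theory},
Springer, 1995.

\bibitem{klp} D. Kerr, H. Li and M. Pichot,
{\em Turbulence, representations, and trace-preserving actions},
Proc. London Math. Soc. {\bf 100} (2010), 459--484.

\bibitem{kle} A. Kleppner,
{\em The structure of some induced representations},
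Duke Math. J. {\bf 29} (1962), 555--572.

\bibitem{mac1} G. W. Mackey, {\em On induced representations of groups},
Amer. J. Math. {\bf 73} (1951), 576--592.

\bibitem{mac2} G. W. Mackey,
{\em Unitary representations of group extensions. I},
Acta Math. {\bf 99} (1958), 265--311.

\bibitem{nai} M. A. Naimark,
{\em On a problem of the theory of rings with involution},
Uspekhi Mat. Nauk {\bf 6} (1951), 160--164.

\bibitem{oai} OpenAI, {\em A counterexample to Naimark's problem in ZFC},
preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{pp} M. Pimsner and S. Popa, {\em Entropy and index for subfactors},
Ann. Sci. \'Ecole Norm. Sup. {\bf 19} (1986), 57--106.

\bibitem{ros} A. Rosenberg,
{\em The number of irreducible representations of simple rings with no minimal
ideals}, Amer. J. Math. {\bf 75} (1953), 523--530.

\bibitem{st} N. Suri and M. Tomforde,
{\em Naimark's problem for graph \cstar algebras},
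Illinois J. Math. {\bf 61} (2017), 479--495.

\bibitem{tan} R. Tanaka,
{\em A separably representable counterexample to Naimark's problem in ZFC},
preprint, 2026, arXiv:2609.26930.

\bibitem{vac} A. Vaccaro,
{\em Trace spaces of counterexamples to Naimark's problem},
J. Funct. Anal. {\bf 275} (2018), 2794--2816.

\bibitem{wie} H. Wielandt, {\em Unzerlegbare, nicht negative Matrizen},
Math. Z. {\bf 52} (1950), 642--648.

\end{thebibliography}

\end{document}
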